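\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Bbar}{\bar{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fbar}{\bar{f}}
\newcommand{\Gbar}{\bar{G}}
\newcommand{\Ghat}{\hat{G}}
\newcommand{\Hhat}{\hat{H}}
\newcommand{\Phat}{\hat{P}}
\newcommand{\Qhat}{\hat{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
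\newcommand{\Lk}[2]{{}_{#1}\Gamma_{#2}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\torA}{\mathrm{tor}A}
\newcommand{\Vtilde}{\widetilde{V}}

\title{Simple Fibered Biset Functors\\ via Central Extensions\footnote{MR Subject Classification 19A22, 20C15, 20C20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%% ABSTRACT %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{abstract}
Boltje and Co\c{s}kun classified the simple $A$-fibered biset functors by linkage classes of quadruples $(G,K,\kappa,[V])$. We give a short, self-contained proof of their theorem for every abelian group $A$ and every commutative ring of coefficients. We view the triple $(G,K,\kappa)$ as a central extension of $G/K$ by $A$, and we minimize the order of $G/K$ instead of the order of $G$. The classification then comes down to two elementary lemmas on group actions.
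\end{abstract}

%%%%%%%%%%%%%%%%%%%%%% INTRODUCTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

One of the first results in Bouc's theory of {\em biset functors}, see \cite{Bouc1996} and \cite{BoucBook}, is that the simple functors over a commutative ring $k$ are indexed by the isomorphism classes of pairs $(G,V)$, with $G$ a finite group and $V$ a simple $k\Out(G)$-module. The reason is that a transitive biset between two groups of equal order either comes from a group isomorphism or factors through a smaller group.

For an abelian group $A$, the {\em $A$-fibered biset functors} of Boltje and Co\c{s}kun \cite{BC} also carry multiplications by homomorphisms $G\to A$. They are built on the monomial Burnside rings of Dress \cite{Dress}. Here the alternative above breaks down. Romero \cite{Romero}, who settled the case that $A$ has prime order, showed for $A$ cyclic of order $4$ that a simple functor can have non-isomorphic minimal groups. The general classification is the main theorem of \cite{BC}, Theorem~9.2. It states that the simple functors correspond bijectively to the {\em linkage} classes of quadruples $(G,K,\kappa,[V])$, where $\kappa\colon K\to A$ is a $G$-stable homomorphism on a normal subgroup of $G$, the pair $(K,\kappa)$ is {\em reduced}, and $V$ is a simple module for a certain group $\Gamma_{(G,K,\kappa)}$.

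The proof in \cite{BC} evaluates a simple functor at a group $G$ of least order, and must therefore determine the simple modules of the essential algebra of $G$. Starting from a Mackey formula, it constructs orthogonal idempotents by M\"obius inversion, splits a covering algebra into matrix algebras, finds the components that survive in the essential algebra, and finally compares the modules obtained from different groups. We know of no other proof. Co\c{s}kun and Muslumov quote the theorem in \cite{CM25}, and they adapt the same method to section Burnside rings in \cite{CM21} and to shifted Burnside functors in \cite{CM26}.

The purpose of this note is to show that these steps can be bypassed. A triple $t=(G,K,\kappa)$ determines a central extension $E_t$ of $G/K$ by $A$, and the class $e_t$ of $E_t$ is an idempotent endomorphism of $G$. We evaluate a functor $F$ at triples, by $F(t):=e_tF(G)$, and we measure $t$ by $|G:K|$. With this measure Bouc's alternative is true again: a transitive fibered biset between two triples of equal size either comes from an isomorphism of central extensions or factors through a smaller triple. Linkage turns out to be isomorphism of central extensions, and $\Gamma_t$ is the group of outer automorphisms of $E_t$ that fix $A$ pointwise. The theorem then follows as it does for bisets.

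Several ingredients are borrowed. The idempotents $e_t$, the groups $\Gamma_t$, linkage and reduced pairs were introduced in \cite{BC}, and a cocycle form of our description of linkage is \cite[Proposition~5.3]{BC}. The pattern of the proof is Bouc's; Barker and Demirel give an axiomatic version in \cite{BD}. Attaching a simple object to a smallest idempotent that does not annihilate it is the idea behind the Clifford--Munn--Ponizovski\u{\i} theorem, in the form given in \cite{GMS} and extended to twisted category algebras in \cite{LS}. Central extensions by a fixed group are familiar from Puig's $k^*$-groups \cite{Puig}, and they occur in connection with Burnside rings in \cite{GRR}. In related settings, linkage is interpreted as isomorphism of crossed modules in \cite{CM21}, and the analogue of $\Gamma_t$ as an outer automorphism group in \cite{CM26}. Our contribution is to run Bouc's argument on the extensions $E_t$, which removes the need to know the essential algebra.

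Section~1 contains the definitions, Section~2 the two lemmas, and Section~3 the classification (Theorem~\ref{thm main}). In Section~4 we verify that the functor we attach to a quadruple is the one attached to it in \cite{BC}; only there does a M\"obius function appear. Section~5 is a supplement. It derives in a few lines the description of reduced pairs that is obtained in \cite[Section~10]{BC} by cohomological computations, and under a weaker hypothesis on $A$. No result of \cite{BC} is used in our proofs.

\bigskip
{\bf Notation}\quad
We fix a multiplicative abelian group $A$ and a commutative ring $k\neq\{0\}$. The letters $G,H,P,Q$ stand for finite groups, and $\Ghat:=A\times G$. The subgroups of $\Ghat$ containing $A$ are the groups $\Phat$ with $P\le G$. A homomorphism between groups containing $A$ is an {\em $A$-homomorphism} if it is the identity on $A$. A product of $k$-modules of morphisms is the $k$-span of the products of their elements. Statement numbers in \cite{BC} refer to the arXiv version of December 2016.

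%%%%%%%%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fibered bisets and central extensions}\label{sec setup}

In this section we recall the notions that enter the classification and express them in terms of central extensions.

\begin{nothing}{\bf The categories $\calC$ and $\calF$.}\quad
An {\em $A$-fibered $(G,H)$-biset} is a $(\Ghat,\Hhat)$-biset $X$ such that $ax=xa$ for all $a\in A$ and $x\in X$, and such that $A$ acts freely with finitely many orbits. Let $B(G,H)$ be the free $k$-module on the isomorphism classes of the transitive ones. Any $X$ has a class $[X]\in B(G,H)$, the sum of the classes of its orbits.

The tensor product $X\otimes_H Y$ is the union of the free $A$-orbits in the usual product $X\times_{\Hhat}Y$. It is associative: an element of $A$ that fixes the class of $(x,y)$ or of $(y,z)$ also fixes the class of $(x,y,z)$, so both bracketings give the union of the free $A$-orbits in the triple product. We obtain a $k$-linear category $\calC$ whose objects are the finite groups, with $B(G,H)$ as morphisms from $H$ to $G$, composition $[X][Y]=[X\otimes_HY]$, and identities $[\Ghat]$. The {\em $A$-fibered biset functors} are the $k$-linear functors from $\calC$ to $k$-modules. They form an abelian category $\calF$, and $\Irr(\calF)$ denotes the set of isomorphism classes of its simple objects.
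\end{nothing}

\begin{nothing}\label{noth triples}{\bf Triples.}\quad
A {\em triple on $G$} is a triple $t=(G,K,\kappa)$ with $K\trianglelefteq G$ and $\kappa\colon K\to A$ a $G$-stable homomorphism. Setting
\begin{equation*}
  N_t:=\{(\kappa(g)^{-1},g)\mid g\in K\}
\end{equation*}
gives a bijection between the triples on $G$ and the normal subgroups of $\Ghat$ that meet $A$ trivially. We put
\begin{equation*}
  E_t:=\Ghat/N_t\qquad\text{and}\qquad |t|:=|E_t:A|=|G:K|=|G|/|N_t|\,.
\end{equation*}
The group $E_t$ is a central extension of $G/K$ by $A$. It is also an $A$-fibered $(G,G)$-biset, and its class $e_t\in B(G,G)$ is the element $e_{(K,\kappa)}$ of \cite{BC}. We identify $G$ with the triple $(G,1,1)$, for which $E_t=\Ghat$.

Let $s$ be a triple on $H$. A {\em $(t,s)$-biset} is an $A$-fibered $(G,H)$-biset on which $N_t$ and $N_s$ act trivially, so that $E_t$ and $E_s$ act on it. For every $X$, the group $N_t$ acts trivially on $E_t\otimes_GX$, and if it already acts trivially on $X$ then $E_t\otimes_GX\cong X$. The same holds on the right. Hence $e_t$ is an idempotent, and the classes of the transitive $(t,s)$-bisets form a $k$-basis of
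\begin{equation*}
  B(t,s):=e_tB(G,H)e_s\,.
\end{equation*}
For $F\in\calF$ we set $F(t):=e_tF(G)$. Then $B(t,s)$ maps $F(s)$ to $F(t)$, and $F(t)$ is a module for the algebra $B(t,t)$, whose identity is $e_t$.
\end{nothing}

\begin{nothing}\label{noth links}{\bf Links.}\quad
A {\em link} is a $(t,s)$-biset on which each of $E_t$ and $E_s$ acts freely and transitively; we use the same word for its class. Let $\Lk{t}{s}\subseteq B(t,s)$ be the set of links and put $\Gamma_t:=\Lk{t}{t}$. The triples $t$ and $s$ are {\em linked}, written $t\sim s$, if $\Lk{t}{s}\neq\emptyset$.

This agrees with \cite[5.1, 6.1]{BC}, where $\Lk{t}{s}$ consists of the classes of the transitive $X$ with left invariant $t$ and right invariant $s$. Indeed, the left invariant at $x\in X$ is the triple formed by $\{g\in G\mid gx\in x\Hhat\}$, by $\{g\in G\mid gx\in Ax\}$, and by the homomorphism through which the latter group acts on $Ax$. It equals $t$ if and only if $\Hhat$ is transitive on $X$ and the stabilizer of $x$ in $\Ghat$ is $N_t$. The right invariant is symmetric.

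An $A$-isomorphism $\alpha\colon E_s\to E_t$ gives a link $[\alpha]$, namely $E_t$ with $E_s$ acting on the right through $\alpha$. Every link $X$ arises this way: choose $x\in X$ and define $\alpha$ by $xh=\alpha(h)x$. Replacing $x$ with $gx$ composes $\alpha$ with conjugation by $g$. Moreover $[\id]=e_t$ and $[\alpha][\beta]=[\alpha\beta]$, the latter by the map $(g,h)\mapsto g\alpha(h)$. So the links form a groupoid: each $\gamma\in\Lk{t}{s}$ has an inverse $\gamma^{-1}\in\Lk{s}{t}$, with $\gamma\gamma^{-1}=e_t$ and $\gamma^{-1}\gamma=e_s$. We also see that
\begin{equation}\label{eqn dictionary}
  t\sim s\iff \text{$E_t$ and $E_s$ are $A$-isomorphic}\,,\qquad \Gamma_t\cong\Out_A(E_t)\,,
\end{equation}
where $\Out_A(E_t)$ is the group of $A$-automorphisms modulo inner automorphisms. In particular, $t\sim s$ implies $|t|=|s|$.
\end{nothing}

\begin{nothing}{\bf Reduced triples.}\quad
Let $I_G:=\sum_{|H|<|G|}B(G,H)B(H,G)$. A triple $t=(G,K,\kappa)$, or the pair $(K,\kappa)$, is {\em reduced} if $e_t\notin I_G$.
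\end{nothing}

%%%%%%%%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Factoring through smaller triples}\label{sec factoring}

Throughout this section, $t$ is a triple on $G$ and $s$ is a triple on $H$. We show that, for $|t|=|s|$, the links are exactly the basis elements of $B(t,s)$ that resist factorization.

\begin{lemma}\label{lem factor}
Let $X$ be a transitive $(t,s)$-biset.

\smallskip
{\rm (a)} If $\Hhat$ is not transitive on $X$ then $[X]$ factors through a proper subgroup of $G$.

\smallskip
{\rm (b)} If $|t|=|s|$ and $X$ is not a link then $[X]\in B(t,u)B(u,s)$ for some triple $u$ with $|u|<|t|$.
\end{lemma}

\begin{proof}
Let $Y=x\Hhat$ be an $\Hhat$-orbit of $X$ and let $\Phat\le\Ghat$ be the stabilizer of the set $Y$. Since $\Ghat$ permutes the $\Hhat$-orbits transitively, $(g,y)\mapsto gy$ induces an isomorphism
\begin{equation*}
  \Ghat\otimes_P Y\cong X\,,
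\end{equation*}
and $P=G$ only if $Y=X$. This proves (a).

All points of $Y$ have the same stabilizer $N$ in $\Ghat$. Thus $N$ is the kernel of the action of $\Phat$ on $Y$. It meets $A$ trivially, so $N=N_u$ for a triple $u$ on $P$. Then $[X]=e_t[\Ghat]e_u[Y]e_s\in B(t,u)B(u,s)$, and since $N_t\le N$ we have
\begin{equation*}
  |u|=|P|/|N|\le|G|/|N_t|=|t|\,.
\end{equation*}
Suppose that equality holds. Then $P=G$ and $N=N_t$, so $E_s$ is transitive and $E_t$ is free on $X$. Let $D$ be the stabilizer of $x$ in $E_s$; it meets $A$ trivially. Counting the $A$-orbits of $X$ gives $|t|\cdot|E_t\backslash X|=|s|/|D|$. If $|t|=|s|$, this forces $E_t$ to be transitive and $D$ to be trivial, so $X$ is a link. This proves (b).
\end{proof}

\begin{lemma}\label{lem occur}
Suppose that some link in $\Gamma_t$ has non-zero coefficient in an element of $B(t,s)B(s,t)$. Then $|t|\le|s|$, and $t$ is linked to a triple on a subgroup of $H$.
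\end{lemma}

\begin{proof}
There are a $(t,s)$-biset $X$ and an $(s,t)$-biset $Y$ such that the orbit of some element $z=x\otimes y$ of $X\otimes_HY$ is a link. Let $g\in E_t$. If $gx=x$ then $gz=z$, and so $g=1$. Moreover $gz=zg'$ for some $g'\in E_t$, that is, $gx\otimes y=x\otimes yg'$, and so $gx\in x\Hhat$. Therefore the rule $xh=\pi(h)x$ defines a surjective $A$-homomorphism
\begin{equation*}
  \pi\colon\Qhat\to E_t\,,\qquad\text{where}\quad \Qhat:=\{h\in\Hhat\mid xh\in E_tx\}\,.
\end{equation*}
Its kernel meets $A$ trivially and contains $N_s$. So it equals $N_u$ for a triple $u$ on $Q$, with $u\sim t$ by (\ref{eqn dictionary}), and $|t|=|Q|/|N_u|\le|H|/|N_s|=|s|$.
\end{proof}

\begin{corollary}\label{cor split}
{\rm (a)} The ideal $J_t:=\sum_{|u|<|t|}B(t,u)B(u,t)$ of $B(t,t)$ satisfies
\begin{equation*}
  B(t,t)=k\Gamma_t\oplus J_t\,.
\end{equation*}

{\rm (b)} The triple $t$ is reduced if and only if it is not linked to any triple on a group of order less than $|G|$. In particular, every linkage class contains a reduced triple.
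\end{corollary}

\begin{proof}
(a) The basis elements outside $\Gamma_t$ lie in $J_t$ by Lemma~\ref{lem factor}(b). Those in $\Gamma_t$ have coefficient zero in every element of $J_t$ by Lemma~\ref{lem occur}.

\smallskip
(b) If $e_t\in I_G$ then $e_t\in e_tI_Ge_t=\sum_{|H|<|G|}B(t,H)B(H,t)$, and Lemma~\ref{lem occur} links $t$ to a triple on a smaller group. Conversely, a link $\gamma$ to such a triple gives $e_t=\gamma\gamma^{-1}\in I_G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The classification of simple functors}\label{sec simple}

We begin with a standard fact about linear categories, see \cite[Lemme~1]{Bouc1996} and \cite[Section~6.2]{Green}, and include its proof.

\begin{lemma}\label{lem standard}
Let $t$ be a triple.

\smallskip
{\rm (a)} If $S\in\calF$ is simple and $0\neq v\in S(t)$ then $S(s)=B(s,t)v$ for every triple $s$. In particular, the $B(t,t)$-module $S(t)$ is zero or simple.

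\smallskip
{\rm (b)} For each simple $B(t,t)$-module $V$ there is a simple functor $S_{t,V}$, unique up to isomorphism, with $S_{t,V}(t)\cong V$.
\end{lemma}

\begin{proof}
(a) The subfunctor $H\mapsto B(H,t)v$ of $S$ is non-zero, hence equal to $S$.

\smallskip
(b) The functor $L\colon H\mapsto B(H,t)\otimes_{B(t,t)}V$ is generated by $L(t)=V$. As $V$ is simple, a subfunctor $F$ of $L$ is proper if and only if $F(t)=0$. So the sum $R$ of all proper subfunctors is the unique maximal subfunctor, and $S_{t,V}:=L/R$ has value $V$ at $t$. If $S$ is simple with $S(t)=V$ then $b\otimes v\mapsto bv$ is a non-zero morphism $L\to S$, whence $S\cong L/R$.
\end{proof}

\begin{nothing}\label{noth quadruples}{\bf Quadruples.}\quad
A {\em quadruple} $(t,[V])=(G,K,\kappa,[V])$ consists of a triple $t$ and the isomorphism class of a simple $k\Gamma_t$-module $V$. It is {\em reduced} if $t$ is. Two quadruples $(t,[V])$ and $(s,[W])$ are {\em linked} if $t\sim s$ and
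\begin{equation*}
  V\cong k[\Lk{t}{s}]\otimes_{k\Gamma_s}W\,.
\end{equation*}
This is an equivalence relation, because the links form a groupoid. By Corollary~\ref{cor split}(a), the simple $k\Gamma_t$-modules are the same as the simple $B(t,t)$-modules annihilated by $J_t$. So each quadruple gives a simple functor $S_{t,V}$.
\end{nothing}

We can now state the theorem of Boltje and Co\c{s}kun, \cite[Theorem~9.2]{BC}.

\begin{theorem}\label{thm main}
The assignment $(t,[V])\mapsto[S_{t,V}]$ induces a bijection from the set of linkage classes of reduced quadruples to $\Irr(\calF)$.
\end{theorem}

Call a triple $t$ {\em minimal} for a functor $S$ if $S(t)\neq0$ and $S(u)=0$ for all triples $u$ with $|u|<|t|$. Every non-zero functor has a minimal triple.

\begin{lemma}\label{lem minimal}
Let $S\in\calF$ be simple.

\smallskip
{\rm (a)} If $t$ is minimal for $S$ then $(t,[S(t)])$ is a quadruple and $S\cong S_{t,S(t)}$. Conversely, if $(t,[V])$ is a quadruple then $t$ is minimal for $S_{t,V}$.

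\smallskip
{\rm (b)} Let $s$ be minimal for $S$. A triple $t$ is minimal for $S$ if and only if $t\sim s$. In that case $(t,[S(t)])$ and $(s,[S(s)])$ are linked.
\end{lemma}

\begin{proof}
(a) If $t$ is minimal for $S$ then $J_tS(t)=0$, and Lemma~\ref{lem standard} gives the first claim. For the converse, suppose that $S_{t,V}(u)\neq0$. Applying Lemma~\ref{lem standard}(a) twice gives
\begin{equation}\label{eqn through u}
  V=B(t,u)B(u,t)V\,.
\end{equation}
Since $J_tV=0$, it follows that $|u|\ge|t|$.

\smallskip
(b) Let $t$ be minimal for $S$. Then $|t|=|s|$, and $B(t,s)S(s)=S(t)\neq0$ by Lemma~\ref{lem standard}(a). By Lemma~\ref{lem factor}(b), every basis element of $B(t,s)$ that is not a link annihilates $S(s)$. So there is a link, and $t\sim s$.

Conversely, let $\gamma\in\Lk{t}{s}$. The $k\Gamma_t$-linear map
\begin{equation*}
  k[\Lk{t}{s}]\otimes_{k\Gamma_s}S(s)\to S(t)\,,\quad \delta\otimes w\mapsto\delta w\,,
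\end{equation*}
is bijective, with inverse $v\mapsto\gamma\otimes\gamma^{-1}v$. Also $S(t)=\gamma S(s)\neq0$ and $|t|=|s|$. So $t$ is minimal for $S$ and the two quadruples are linked.
\end{proof}

\begin{nothing}{\bf Proof of Theorem~\ref{thm main}.}\quad
(a) Let $S$ be simple. Its minimal triples form a linkage class by Lemma~\ref{lem minimal}(b), so one of them, say $t$, is reduced by Corollary~\ref{cor split}(b). Then $S\cong S_{t,S(t)}$ by Lemma~\ref{lem minimal}(a). Thus the assignment is surjective.

\smallskip
(b) Let $(t,[V])$ and $(s,[W])$ be linked, and put $S:=S_{s,W}$. By Lemma~\ref{lem minimal}, both $s$ and $t$ are minimal for $S$, and $S(t)\cong k[\Lk{t}{s}]\otimes_{k\Gamma_s}W\cong V$. Hence $S\cong S_{t,V}$.

\smallskip
(c) Suppose that $S_{t,V}\cong S_{s,W}$. Both $t$ and $s$ are minimal for this functor, and its values there are $V$ and $W$. By Lemma~\ref{lem minimal}(b), the two quadruples are linked.
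\qed
\end{nothing}

\begin{remark}\label{rem extensions}
The condition of being reduced served only to select representatives in step (a), and the same proof gives a bijection between the linkage classes of all quadruples and $\Irr(\calF)$. By (\ref{eqn dictionary}), the theorem can therefore be put in the shape of Bouc's, which is the case $A=1$. The simple $A$-fibered biset functors correspond to the $A$-isomorphism classes of pairs $(E,V)$, where $E$ is a group with $A\le Z(E)$ and $E=AC$ for some finite subgroup $C$, and $V$ is a simple $k\Out_A(E)$-module.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison with the original construction}\label{sec comparison}

In \cite{BC} the functor belonging to a quadruple is defined by a formula for its value at $G$. In this section we show that it is our $S_{t,V}$, so that the two bijections coincide. We fix a reduced quadruple $(t,[V])$ on $G$. We write $S:=S_{t,V}$ and $B:=B(G,G)$, and a bar denotes images in the essential algebra $\Bbar:=B/I_G$.

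\begin{nothing}\label{noth f}{\bf The module $\Vtilde$.}\quad
Order the triples on $G$ by inclusion of the subgroups $N_u$, and let $\mu$ be the M\"obius function of this poset. Following \cite[4.3, 9.1]{BC}, set
\begin{equation*}
  f:=\sum_{u\ge t}\mu(t,u)e_u\qquad\text{and}\qquad
  \Vtilde:=\Bbar\fbar\otimes_{k\Gamma_t}V\,,
\end{equation*}
where $\gamma\in\Gamma_t$ acts on $\Bbar\fbar$ by right multiplication with $f\gamma f$. The functor attached to $(t,[V])$ in \cite{BC} is $S_{G,\Vtilde}$, in the notation of Lemma~\ref{lem standard}(b).

This definition presupposes that the sum $f$ is finite, and we assume so in this section. It is finite whenever $A$ has only finitely many elements of each finite order. It is infinite if, for example, $|G|=2$, $K=1$ and $A$ is an infinite elementary abelian $2$-group. Theorem~\ref{thm main} covers such cases as well.

For triples $u,w$ on $G$, the biset $E_u\otimes_GE_w$ is the union of the free $A$-orbits of $\Ghat/N_uN_w$. If $N_uN_w\cap A=1$, then $N_uN_w$ belongs to the join $u\vee w$. Otherwise no orbit is free, and $u,w$ have no common upper bound. Thus
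\begin{equation}\label{eqn ee}
  e_ue_w=\begin{cases} e_{u\vee w}, & \text{if $u\vee w$ exists,}\\ 0, & \text{otherwise.}\end{cases}
\end{equation}
\end{nothing}

\begin{lemma}\label{lem f}
{\rm (a)} One has $e_tf=f=f^2$, and $e_uf=0$ for $u>t$.

\smallskip
{\rm (b)} Let $X$ be a $(G,t)$-biset on which $\Ghat$ is transitive from each side. Then $[X]f=0$, or $[X]\in\Lk{s}{t}$ for some triple $s$ on $G$.

\smallskip
{\rm (c)} One has $f\gamma f=\gamma f$ for $\gamma\in\Gamma_t$. In particular, the rule in \ref{noth f} makes $\Bbar\fbar$ a right $k\Gamma_t$-module.
\end{lemma}

\begin{proof}
(a) This is Weisner's argument \cite{Weisner}. Let $u>t$. By (\ref{eqn ee}), $e_uf=\sum_yc_ye_y$, where $c_y$ is the sum of the $\mu(t,w)$ with $w\ge t$ and $u\vee w=y$. For a triple $z$ on $G$, the sum $\sum_{y\le z}c_y$ equals $\sum_{t\le w\le z}\mu(t,w)=0$ if $u\le z$, and it is trivially zero otherwise. By induction on $|N_z|$, every $c_z$ vanishes. Finally, $e_tf=f$ by (\ref{eqn ee}), and so $f^2=f$.

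\smallskip
(b) All points of $X$ have the same left stabilizer, and the same right stabilizer. These are therefore normal in $\Ghat$, and $[X]\in\Lk{s}{u}$ for triples $s,u$ on $G$ with $u\ge t$. If $u>t$ then $[X]f=[X]e_uf=0$.

\smallskip
(c) For $u>t$, the element $e_u\gamma$ is the class of $E_u$ with a twisted right action. This biset is as in (b) and has $|u|<|t|$ orbits under $A$, so it lies in no $\Lk{s}{t}$. Hence $e_u\gamma f=0$, and $f\gamma f=e_t\gamma f=\gamma f$.
\end{proof}

\begin{proposition}\label{prop comparison}
The $B$-modules $\Vtilde$ and $S(G)$ are isomorphic. In particular, $\Vtilde$ is simple and $S_{t,V}\cong S_{G,\Vtilde}$.
\end{proposition}

\begin{proof}
If $S(H)\neq0$ then $B(t,H)B(H,t)\not\subseteq J_t$ by (\ref{eqn through u}). So $t$ is linked to a triple on a subgroup of $H$, by Corollary~\ref{cor split}(a) and Lemma~\ref{lem occur}, and $|H|\ge|G|$ because $t$ is reduced. Hence $I_G$ annihilates $S(G)$. Since $t$ is minimal for $S$, so does every $e_u$ with $|u|<|t|$. In particular, $f$ is the identity on $V=S(t)$. We obtain a homomorphism of $B$-modules
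\begin{equation*}
  \theta\colon\Vtilde\to S(G)\,,\quad \bar b\fbar\otimes v\mapsto bv\,,
\end{equation*}
which is surjective by Lemma~\ref{lem standard}(a).

For each triple $s\sim t$ on $G$ choose $\gamma_s\in\Lk{s}{t}$, so that $\Lk{s}{t}=\gamma_s\Gamma_t$. The module $Bf=Be_tf$ is spanned by the elements $[X]f$ with $X$ a transitive $(G,t)$-biset. By Lemma~\ref{lem factor}(a) and its mirror image, $[X]\in I_G$ unless $X$ is transitive from each side. So, by Lemma~\ref{lem f}(b) and (c), every element of $\Vtilde$ is a finite sum $\sum_s\bar\gamma_s\fbar\otimes v_s$ with $v_s\in V$.

Suppose that $\theta$ maps this element to zero, that is, $\sum_s\gamma_sv_s=0$. If $s\neq s'$ are two of our triples then $|s|=|s'|=|t|$. So, by (\ref{eqn ee}), $e_se_{s'}$ is $0$ or some $e_u$ with $|u|<|t|$, and it annihilates $S(G)$. Multiplying the relation by $e_s$ therefore leaves $\gamma_sv_s=0$, whence $v_s=0$. Thus $\theta$ is injective. The last statement follows from Lemma~\ref{lem standard}.
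\end{proof}

%%%%%%%%%%%%%%%%%%%%%%% SECTION 5 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduced pairs and supplements}\label{sec reduced}

We finish by making the index set of Theorem~\ref{thm main} explicit. By a {\em supplement} in $E_t$ we mean a finite subgroup $C$ with $AC=E_t$. The image $\Gbar$ of $G$ in $E_t$ is a supplement, and the kernel of $G\to\Gbar$ is $\ker(\kappa)$. Part~(b) below uses the classical complement argument from Schur's theory of covering groups.

\begin{proposition}\label{prop reduced}
Let $t=(G,K,\kappa)$ be a triple.

\smallskip
{\rm (a)} The triple $t$ is reduced if and only if $\kappa$ is faithful and $\Gbar$ is a supplement of least order in $E_t$.

\smallskip
{\rm (b)} Suppose that the torsion subgroup $\torA$ is divisible. Then $t$ is reduced if and only if $\kappa$ is faithful and $K$ is contained in the derived subgroup $G'$.
\end{proposition}

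\begin{proof}
(a) By (\ref{eqn dictionary}), a group $H$ carries a triple linked to $t$ if and only if there is a surjective $A$-homomorphism $\Hhat\to E_t$, that is, if and only if $H$ maps onto a supplement. Now apply Corollary~\ref{cor split}(b).

\smallskip
(b) Put $E:=E_t$ and $T:=\torA$. Since $A$ is central, every supplement $C$ satisfies $C'=E'$. So $E'$ is finite and
\begin{equation*}
  |C|=|t|\cdot|C\cap A|\ge|t|\cdot|E'\cap A|\,.
\end{equation*}
In the abelian group $T\Gbar/E'$, the subgroup $TE'/E'$ is divisible and of finite index, so it has a finite complement $C/E'$. This $C$ is a supplement with $C\cap A=C\cap T\le E'$, and it attains the bound. Hence a supplement $C$ has least order if and only if $C\cap A\le C'$. If $\kappa$ is faithful then $G\cong\Gbar$, with $K$ corresponding to $\Gbar\cap A$, and the claim follows from (a).
\end{proof}

\begin{remark}
A faithful $G$-stable homomorphism $\kappa$ forces $K$ to be central in $G$ and isomorphic to a subgroup of $A$. Hypothesis~10.1 of \cite{BC} says that $\torA\cong(\mathbb{Q}/\mathbb{Z})_\pi$ for a set $\pi$ of primes. This group is divisible, and its finite subgroups are cyclic $\pi$-groups. So Proposition~\ref{prop reduced}(b) contains \cite[Corollary~10.13]{BC}.
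\end{remark}

\begin{example}
Suppose that $A$ contains an element $i$ of order $4$. Let $G$ be dihedral of order $8$, generated by two involutions $a$ and $b$, and let $t=(G,Z(G),\kappa)$, where $\kappa$ has image $\langle i^2\rangle$. In $E_t$ the elements $ia$ and $ib$ generate a quaternion group of order $8$, which is a second supplement. Both supplements have least order, since $E_t$ is not abelian. Hence $t$ is linked to a reduced triple on the quaternion group. This accounts for the non-isomorphic minimal groups found in \cite{Romero}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%% BIBLIOGRAPHY %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
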